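# An $O(n\log n)$-Time Algorithm for Cutting a Polygon into Two Congruent Pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cut of a simple polygon is *congruent* if it creates two congruent pieces, with reflections allowed. We give an $O(n\log n)$-time algorithm that decides whether a polygon with $n$ vertices has a congruent cut, and finds one. This improves on the $O(n^3)$ bound of El-Khechen, Fevens, Iacono, and Rote. We prove an $\Omega(n\log n)$ lower bound for algebraic computation trees, which is tight when cuts have polynomially many edges. We also show that a polygon has only $O(1)$ congruent cuts besides those given by its own symmetries.

## 1 Introduction

Puzzles that ask for a shape to be cut into two identical parts go back about a century, to Dudeney, and were later popularized by Gardner (see [6, 7]). They are hard because the shape need not have any symmetry and the cut need not be straight.

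Eriksson [7] gave an algorithm for polygons in 1996. Rote [13] observed that it takes $O(n^3)$ time when the pieces are related by a rotation or translation, and that it can fail when they are mirror images. He also showed that in the mirror case the number of edges of the cut is not bounded by any function of $n$.

El-Khechen, Fevens, and Iacono [4] improved the first case to $O(n^2\log n)$ time. Together with Rote [5], they solved the mirror case in $O(n^3)$ time, representing a long cut as repetitions of a short path. These two algorithms also admit certain non-simple pieces, which we do not consider. Bruckstein and Shaked [3] approached the problem through the patterns that two matching pieces leave on the boundary. Partitions into more than two congruent pieces remain poorly understood [12].

To our knowledge, neither a subcubic algorithm for the full problem nor a superlinear lower bound was known. Here we give an $O(n\log n)$-time algorithm and an $\Omega(n\log n)$ lower bound. The algorithm rests on a structural result: apart from cuts given by symmetries, there are only constantly many candidates, and they can be listed in linear time.

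The algorithm uses the floor function, and we show that without it no running time depending only on $n$ is possible. If the cut is promised to have polynomially many edges, the floor function is unnecessary and the two bounds hold in the same model.

## 2 Definitions

**Polygon.** Throughout, $P$ is a closed simple polygon with $n$ vertices and perimeter $2L$. Let $z:\mathbb R\to\partial P$ be its $2L$-periodic counterclockwise parametrization by arc length, and write $z[u,v]$ for the image of $[u,v]$. The interior angle at $z(u)$ is $\theta(u)\in(0,2\pi)$, and the *turn* there is $\mu(u)=\pi-\theta(u)$.

**Cut.** A *cut* is a simple polygonal path $\gamma$ with two distinct ends on $\partial P$ and all other points in the interior of $P$. It divides $P$ into simple polygons $T$ and $T'$. It is *congruent* if $T'=gT$ for an isometry $g$. The pieces then have equal perimeters, so the ends of $\gamma$ are $z(s)$ and $z(s+L)$ for some $s$.

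A path *covers* a cut if the cut is an initial part of it. A path covers at most one cut, since the cut must end at the first return to $\partial P$. A polygon is *$K$-bounded* if it has no congruent cut or has one with at most $K$ edges.

**Word.** We use two *words* indexed by $\mathbb R$: the function $\mu$, and the function $\nu(u)=(\mu(u),\mu(u+L))$. A position is *blank* if its letter is $0$ or $(0,0)$. A word is stored as the cyclic sequence of its $O(n)$ non-blank letters and the gaps between them.

**Period and run.** Let $W$ be a word and $J$ an open interval. A number $\delta>0$ is a *period* of $J$ if $W(u)=W(u+\delta)$ whenever $u,u+\delta\in J$. Suppose $J$ has a period less than $|J|/2$. Let $\delta$ be its least period, or $0$ if $J$ is blank. Extend $W|_J$ to a $\delta$-periodic function on $\mathbb R$, which is blank if $\delta=0$.

The *run* of $J$ is the largest open interval $R\supseteq J$ on which $W$ agrees with this extension. We call $\delta$ the period of $R$ and denote the extension by $W_R$. At each finite end of $R$, the functions $W$ and $W_R$ differ.

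If $\mu$ is periodic on $J$ in this sense, the *continuation* $z_J$ is the unit-speed polygonal curve that agrees with $z$ on $J$ and whose turns are given by the periodic extension.

**Match.** A *match* consists of an open interval $I$, a map $f(u)=c\pm u$, and a letter map $\iota$, such that $W(f(u))=\iota W(u)$ on $I$. The letter maps are $\alpha\mapsto\pm\alpha$ for $\mu$ and $(\alpha,\beta)\mapsto\pm(\beta,\alpha)$ for $\nu$. The *maximal extension* of $I$ is the largest open interval containing $I$ on which this equation holds. The match is *maximal* if the equation fails at both ends of $I$.

If an isometry $h$ satisfies $hz(u)=z(f(u))$ on $I$, then $\mu(f(u))=\pm\mu(u)$ on $I$. The sign is $+$ exactly when $h$ and $f$ both preserve or both reverse orientation. The identity $hz=z\circ f$ persists throughout the maximal extension of this match.

**Model and tools.** We use the real RAM with square roots and, unless stated otherwise, the floor function. We need the following standard results.

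- The occurrences of a pattern in a string, and the periods of a string, can be found in linear time using equality tests [10]. This applies to intervals of our words, with the two blank margins checked separately. It also gives linear-time tests for congruence and symmetry of polygons [1].
- Simplicity of a path with $n$ edges can be tested in $O(n\log n)$ time [14].
- After $O(n\log n)$ preprocessing, the first point where a ray meets the boundary of a simple polygon can be found in $O(\log n)$ time [9]. The same holds for a simple path: join it by a segment to an enclosing triangle, and treat the region in between as a degenerate polygon.

## 3 Proof Overview

We prove three theorems.

**Theorem 3.1.** *It can be decided in $O(n\log n)$ time whether $P$ has a congruent cut, and a description of one, of size $O(n)$, can be found in the same time. For $K$-bounded polygons with $K$ given, $O(n\log(n+K))$ time suffices without the floor function.*

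**Theorem 3.2.** *For infinitely many $n$, every algebraic computation tree that decides whether an $n^2$-bounded polygon with $n$ vertices has a congruent cut has depth $\Omega(n\log n)$.*

**Theorem 3.3.** *The number of congruent cuts of a simple polygon whose pieces are not exchanged by a half-turn or a reflection is bounded by an absolute constant.*

Every congruent cut is of at least one of three kinds:

- *Symmetric:* $g$ is a half-turn or a reflection.
- *Proper:* $g$ is a translation, or a rotation other than a half-turn.
- *Glide:* $g$ is a glide reflection with nonzero translation part.

A symmetric cut exists exactly when $P$ has a half-turn or reflection symmetry. Indeed, $g^2=\mathrm{id}$ implies $gP=P$. Conversely, a reflection symmetry fixes exactly two boundary points, and the segment joining them is a symmetric cut. A half-turn symmetry shifts $\partial P$ by $L$, so its center is interior to $P$ by Brouwer's theorem. Extending a segment from the center in both directions until it first meets $\partial P$ gives a symmetric cut. So this kind takes $O(n)$ time.

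Proper and glide cuts divide $\partial P$ into at most six arcs, matched in pairs by powers of $g$. Related descriptions appear in [3, 5, 7]. We derive the versions we need, including the degenerate cases.

Two techniques from the tiling algorithms of Winslow [15] and of Langerman and Winslow [11] then apply. Simplicity of the boundary forces matches to be maximal, and long maximal matches must end at one of $O(1)$ positions. Section 4 proves a version of the second statement for real edge lengths. By itself it can leave linearly many candidates. Sections 5 and 6 reduce these to $O(1)$ by applying it again at a second scale, determined by the first application.

We use the following convention. Each argument starts from an arbitrary cut and splits into $O(1)$ cases. A quantity is **known** if, in the case at hand, it belongs to a list of $O(1)$ values computable from $P$ in $O(n)$ time. Anything computable in $O(n)$ time from known quantities is known. The algorithm tries all values in all cases and verifies each resulting candidate.

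Theorems 3.1 and 3.3 follow from the symmetric case together with Theorems 5.4 and 6.8. Theorem 3.2 is proved in Section 7.

## 4 Long Matches

The first lemma is a form of the theorem of Fine and Wilf [8].

**Lemma 4.1.** *Distinct runs with periods $\delta$ and $\delta'$ overlap in length at most $\delta+\delta'$.*

*Proof.* Suppose the overlap $J$ is longer. If one period is $0$, then $J$ is blank and contains a full period of the other run. Both runs are then blank, and so equal.

Otherwise let $0<\delta\le\delta'$. If $u$ and $u+\delta'-\delta$ lie in $J$, then so does $u+\delta'$ or $u-\delta$. Hence $\delta'-\delta$, if positive, is a period of $J$. Continue as in Euclid's algorithm. The process terminates, since a non-blank interval cannot have arbitrarily small periods. So $J$ has a period dividing both $\delta$ and $\delta'$. The two periodic extensions therefore coincide, and so do the runs. ∎

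In particular, every subinterval of a run $R$ that is longer than twice its period has run $R$. Comparing $R$ with $R+2L$ shows that $R$ is either $\mathbb R$ or has length at most $2L+2\delta$.

**Lemma 4.2 (Long Match Lemma).** *Let $0<\lambda\le L$ and an interval $D$ of length at most $12\lambda$ be known. Consider a match with $|I|\ge\lambda$ and $I,f(I)\subseteq D$. Then either $f$ is known, or there are known runs $R\supseteq I$ and $R'\supseteq f(I)$ with a common period $\delta\le\lambda/8$ such that:*

1. *$W_{R'}\circ f=\iota W_R$.*
2. *The maximal extension of $I$ is $R\cap f^{-1}(R')$. At each finite end $u$ of it, one of $u$ and $f(u)$ is an end of its run and the other is inside its run.*
3. *If $\delta>0$, then $f$ is known up to adding a multiple of $\delta$.*

*Proof.* Divide $D$ into consecutive windows of length $\lambda/2$. Some window $J$ lies in $I$. It is known, as are $\iota$ and the orientation of $f$. Call a map $f'$ of this orientation an *occurrence* if it matches $J$ under $\iota$ and $f'(J)\subseteq D$.

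Suppose $J$ has no period at most $\lambda/8$. Two occurrences differing by at most $\lambda/8$ would give $J$ such a period. So there are $O(1)$ occurrences, string matching finds them, and $f$ is known.

Otherwise let $R$ and $R'$ be the runs of $J$ and $f(J)$. They have the same period $\delta\le\lambda/8$, and $R$ is known. If $\delta=0$, then $R'$ is one of the $O(1)$ blank runs of length at least $\lambda/2$ that meet $D$. If $\delta>0$, the images of occurrences within $\lambda/8$ of each other lie in a common run, by Lemma 4.1. In both cases $R'$ is known.

The two sides of (1) are $\delta$-periodic and agree on $J$, so they are equal. Two occurrences with images in $R'$ therefore differ by a period of $W_{R'}$, which gives (3).

If $f$ maps an end of $R$ to an end of $R'$, then $f$ is known. Otherwise, by (1), the match holds on $R\cap f^{-1}(R')$. At a finite end $u$ of this interval, the word differs from the periodic extension at exactly one of $u$ and $f(u)$. So the match fails at $u$, which proves (2). ∎

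A finite run with $0<\delta\le L$ contains $O(n)$ periods. So when we use (3) to list the possibilities in a range of length $O(\delta)$, stepping by $\delta$ takes $O(n)$ time and needs no floor operation.

**Lemma 4.3.** *Let $\lambda$ and $D$ be as above. Suppose that $f(u)=u+a$ is a maximal match on $(s-a,s)$, with $a\ge\lambda$ and $(s-a,s+a)\subseteq D$. Then $s$ is known.*

*Proof.* Apply Lemma 4.2. If $f$ is known, a scan finds its $O(1)$ maximal matches of length at least $\lambda$ in $D$. Otherwise, one of $s-a$ and $s$ is an end of a known run, and so is one of $s$ and $s+a$. Thus $s$ is such an end or the midpoint of two of them. ∎

## 5 Proper Cuts

### 5.1 Boundary structure

**Lemma 5.1.** *Let $\gamma$ be a proper cut. After possibly exchanging the pieces, there are $s\in[0,2L)$ and $a\ge b\ge0$, with $a>0$ and $a+b<L$, such that $\gamma=g\,z[s-L+b,s-a]$ and*

$$
\begin{aligned}
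gz(u)&=z(u+a) &&\text{for } s-a\le u\le s,\\
gz(u)&=z(u-b) &&\text{for } s+L\le u\le s+L+b,\\
g^2z(s-v)&=z(s+v) &&\text{for } a\le v\le L-b.
\end{aligned}
$$

*Moreover, $\theta(s)=\theta(s-a)+\theta(s+a)$.*

*Proof.* Let $T$ be bounded by $z[s-L,s]$ and $\gamma$, and put $\gamma'=g^{-1}\gamma\subseteq\partial T$. The counterclockwise boundaries of $T$ and $T'$ traverse $\gamma$ in opposite directions. So in an arc-length parametrization of $\partial T$, the map $g:\gamma'\to\gamma$ has the form $u\mapsto c-u$. This involution exchanges $\gamma$ and $\gamma'$, so $g^2$ fixes every point of $\gamma\cap\gamma'$. Since $g^2$ preserves orientation and is not the identity, the two arcs share at most one point, a common endpoint.

Hence $\gamma'=z[s-L+b,s-a]$ for some $a,b\ge0$. The rest of $\partial T$ consists of $z[s-a,s]$, $\gamma$, and $z[s-L,s-L+b]$. The map $g$ sends these, in order, onto $z[s,s+L]$, which gives the three identities. If $a=b=0$, then $g$ fixes both ends of $\gamma$, which is impossible. Exchanging the pieces exchanges $a$ and $b$, so we may assume $a\ge b$.

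The cut divides the angle $\theta(s)$ in two. The part in $T'$ is the image of the angle of $T$ at $z(s-a)$. The part in $T$ is mapped to the angle of $T'$ at $z(s+a)$. Neither point is an end of $\gamma$, so these angles are $\theta(s-a)$ and $\theta(s+a)$. ∎

All interior angles lie in $(0,2\pi)$, so the last equation gives

$$
\mu(s-a)\ne\mu(s),\qquad \mu(s)\ne\mu(s+a),\qquad \mu(s+a)\ne-\mu(s-a). \tag{5.1}
$$

In particular, the shift by $a$ is a maximal match on $(s-a,s)$.

### 5.2 Algorithm

**Lemma 5.2.** *Every proper cut is covered by a known path with $O(n)$ edges.*

*Proof.* If $s$ and $a$ are known, then so is $g$, and the path $g\,z[s-L,s-a]$, traced backward, covers $\gamma$. If $s$ and some $v_0\in(a,L-b)$ are known, then so is $a$: by (5.1), it is the largest $v<v_0$ with $\mu(s+v)\ne-\mu(s-v)$.

**Case 1: $a\ge L/3$.** Take $\lambda=L/3$ and $D=[-L,3L]$. By Lemma 4.3, $s$ is known. Apply Lemma 4.2 to the shift by $a$. If the shift is known, or if $s-a$ or $s+a$ is an end of a known run, then $a$ is known. Otherwise $R=(p,s)$ with $p<s-a$, and $R'$ starts at $s$.

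If $s-p<L-b$, take $v_0=s-p$. If not, then $[s-L+b,s-a]\subseteq[p,s]$. By Lemma 4.2(1), $gz(u)=z_{R'}(u+a)$ on $[p,s]$. So $\gamma$ is covered by the path $z_{R'}[s-L,s]$, traced backward. This path has $O(n)$ edges because $|R'|\ge L/3$.

**Case 2: $a<L/3$.** Now $v_0=L/2$ lies in $(a,L-b)$, so it suffices to show that $s$ is known. The map $f(u)=2s-u$ is a match on $(s+a,s+L-b)$, an interval longer than $L/3$. By (5.1), the match fails at $s+a$. Apply Lemma 4.2 with the same $\lambda$ and $D$. If $f$ is known, so is $s$.

Otherwise, reversing the line if necessary, we may assume that $p=s+a$ is the left end of $R$ and that $s-a$ is inside $R'$. The runs are distinct, so by Lemma 4.1 the right end $e$ of $R'$ satisfies $e\le p+2\delta$. Put

$$
Z=p-e\ge-2\delta,\qquad \rho=e-(s-a)>0,\qquad\text{so that}\quad 2a=Z+\rho .
$$

The number $Z$ is known. If $\rho\le8\delta$, then $\rho$ is known by Lemma 4.2(3), and so is $s=p-a$. Assume $\rho>8\delta$.

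Suppose that $Z<\rho/4$. Then $a>3\delta$ and $e-s=(\rho-Z)/2>3\delta$. The shift by $a$ thus matches an interval longer than $\delta$ that starts at $s-a$ with one that starts at $s$, and both lie in $R'$. So $\mu_{R'}$ is invariant under this shift. Since $s-a$ and $s$ are both inside $R'$, we get $\mu(s-a)=\mu(s)$, contradicting (5.1).

Hence $Z\ge\rho/4$, and $Z/2<a\le5Z/2$. Lemma 4.3 with $\lambda=Z/2$ and $D=[p-5Z,p]$ shows that $s$ is known. ∎

**Lemma 5.3.** *Given a path with $O(n)$ edges that starts on $\partial P$, it can be decided in $O(n\log n)$ time whether it covers a congruent cut.*

*Proof.* Check that the path starts into the interior of $P$. Follow it by ray shooting until it first returns to $\partial P$. Test that this initial part is simple and that the two pieces are congruent. ∎

Together these lemmas give the result for proper cuts.

**Theorem 5.4.** *The polygon $P$ has $O(1)$ proper cuts. If it has one, a congruent cut can be found in $O(n\log n)$ time without the floor function.*

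## 6 Glide Cuts

In this section $\gamma$ is a glide cut of length $\ell$. Choose coordinates so that $g(x,y)=(x+\tau,-y)$ with $\tau>0$. A point of $P$ is *extreme* if it maximizes $|y|$. Let $w$ be an extreme point with the least $x$-coordinate; there are at most two choices.

### 6.1 Boundary structure

**Lemma 6.1.** *There are an arc $B$ of $\partial P$ containing $w$, with $0<|B|<L$, and a unit-speed polygonal curve $\Gamma:\mathbb R\to\mathbb R^2$ with the following properties, where $d=L-|B|$.*

1. *$\Gamma(u+d)=g\Gamma(u)$ for all $u$, and $\gamma=\Gamma[d,d+\ell]$.*
2. *$\partial T$ consists of $\Gamma[0,d+\ell]$ and $B$.*
3. *$\partial P$ consists, in cyclic order, of $B$, $U=\Gamma[0,d]$, $gB$, and $U'=\Gamma[d+\ell,2d+\ell]$.*
4. *$B$ is the longest arc around $w$ that $g$ maps into $\partial P$ with its direction reversed.*

*Proof.* We have $w\notin T'$, since otherwise $g^{-1}w$ would be an extreme point further left. So $w\in\partial T\setminus\gamma$. The point $gw$ is extreme, and hence is not an interior point of $\gamma$. Thus $w$ is not an interior point of the arc $\gamma'=g^{-1}\gamma$. It follows that $w$ lies in the closure $B$ of a component of $\partial T\setminus(\gamma\cup\gamma')$.

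The arcs $\gamma$ and $\gamma'$ have equal length. They are distinct, because $g$ preserves no nonempty compact set. So $B$ joins an end of $\gamma$ to an end of $\gamma'$. Parametrize the rest of $\partial T$ by arc length, starting from the latter end, and call this parametrization $\Gamma$. Then $\gamma'=\Gamma[0,\ell]$ and $\gamma=\Gamma[d,d+\ell]$ for some $d>0$, and $d+|B|=L$.

Since $g$ reverses orientation, it maps $\gamma'$ to $\gamma$ preserving the direction along $\partial T$. So $\Gamma(u+d)=g\Gamma(u)$ for $0\le u\le\ell$. Extend $\Gamma$ to $\mathbb R$ by this rule. This gives (1) and (2). The part of $\partial P$ in $T'$ is the image of $\Gamma[\ell,d+\ell]\cup B$, which gives (3).

For (4), let $v>0$ be small. Past one end of $B$, the boundary contains $\Gamma(v)$, whose image $\Gamma(d+v)$ is interior to $P$. Past the other end it contains $\Gamma(d+\ell+v)$. If the correspondence continued there, the image of this point would be $\Gamma(2d+\ell-v)$. That would force $\Gamma(d+\ell+v)=\Gamma(d+\ell-v)$. But the first point is on $\partial P$ and the second is interior to $P$. ∎

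**Definition.** A *fold* is an interval $[u_1,u_2]$ of positive length together with an isometry $h$ such that $hz(u)=z(u_1+u_2+L-u)$ on it.

A fold is a match of $\nu$ with itself under $u\mapsto u_1+u_2-u$. We call the fold *maximal* if this match is. Its maximal extension, if finite, is the interior of a fold with the same center and isometry. Shifting a fold by $L$ gives a fold with isometry $h^{-1}$. These notions are unaffected by reversing the direction of $z$.

Write $d+\ell=md+r$, with $m$ an integer and $0\le r<d$.

**Lemma 6.2.** *The line has a partition into folds, invariant under the shift by $L$, whose isometries are nonzero powers of $g$. Read in one of the two directions, the exponents repeat as follows.*

1. *If $r>0$, they are $1,\,m+1,\,m,\,-1,\,-m-1,\,-m$ with $m\ge1$, and every fold is maximal.*
2. *If $r=0$, they are $1,\,m,\,-1,\,-m$ with $m\ge2$.*

*If $m=1$, the folds with exponents $2$ and $-2$ parametrize $g^{-1}\gamma$ and $g\gamma$, respectively.*

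*Proof.* Put $b=|B|$. Choose the origin and direction of $z$ so that $B=z[0,b]$ and $z(b+v)=\Gamma(v)$ for $0\le v\le d$. By Lemma 6.1, $gz(u)=z(b+L-u)$ on $[0,b]$, and

$$
z(L+b+v)=\Gamma\big((m+1)d+r-v\big)\qquad\text{for }0\le v\le d .
$$

It follows that $[0,b]$, $[b,b+r]$, and $[b+r,L]$ are folds with isometries $g$, $g^{m+1}$, and $g^m$. The second is omitted if $r=0$. If $m=1$, then $r=\ell$ and $z[b,b+r]=g^{-1}\gamma$. Shifting by multiples of $L$ gives the partition.

The first fold is maximal by Lemma 6.1(4). Let $r>0$, and let $v>0$ be small. If the second fold extended, then

$$
g^mz(L+v)=g^{m+1}z(b-v)=z(L+b+r+v)=g^mz(L-v),
$$

contradicting the simplicity of $\partial P$. If the third fold extended, then

$$
g^mz(L+v)=z(L+b+r-v)=g^m\Gamma(d+v).
$$

This is impossible because $\Gamma(d+v)$ is interior to $P$. ∎

### 6.2 The direction of the axis

Call $\gamma$ *located* if the direction of the axis of $g$ is known, or if $\gamma$ is covered by a known path with $O(n)$ edges.

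If the center of some fold of the partition is known, then $\gamma$ is located. Indeed, the center determines the fold's isometry up to two choices. That isometry is either a glide reflection in the axis of $g$ or a nonzero translation along it.

**Lemma 6.3.** *Let $F$ be a fold of the partition with maximal extension $(p,q)$. Suppose that $R=(p,e)$ is a known finite run of $\nu$ with period $\delta$, where $q<e$ and $q-p>2\delta$. If $\delta>0$, suppose also that $q$ is known modulo $\delta$. Then at least one of the following holds.*

1. *The cut is located.*
2. *$r>0$, $e-q>6\delta$, and the fold following $F$ contains $e$ in its interior.*

*The same statement holds with left and right exchanged.*

*Proof.* If $e-q\le6\delta$, then $q$ is known, and so is the center of $F$. Assume $e-q>6\delta$. The runs $R$ and $R+L$ are distinct, so $e\le p+L+2\delta$ by Lemma 4.1. In particular, $q<p+L$.

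If $r>0$, then $F=F_1=[p,q]$. Let $F_2=[q,q']$ and $F_3=[q',p+L]$ be the next two folds. If $r=0$, put $F_1=[p,q]$, $q'=q$, and $F_3=[q,p+L]$. In this case $F_3$ is a concentric subinterval of the fold following $F$, so it is a fold with the same isometry.

If $q'>e$, then (2) holds. Three cases remain.

**Case 1: $q'\le e$ and $q'-q>2\delta$.** Put $F'=F_2$.

**Case 2: $q'-q\le2\delta$ and $p+L\le e$.** Put $F'=F_3$. Its length is at least $(e-2\delta)-(q+2\delta)>2\delta$.

In both cases $F_1$ and $F'$ lie in $[p,e]$ and are longer than $2\delta$. Let $h$ and $h'$ be their isometries.

Suppose first that $h\ne h'$. Let $\delta^*=\delta$ if $\delta>0$, and let $\delta^*$ be a sufficiently small positive number otherwise. There are orientation-preserving isometries $\kappa,\kappa'\ne\mathrm{id}$ that advance $z$ by $\delta^*$ along $R$ and along $R+L$, respectively. The fold identities give

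$$
h\kappa h^{-1}=\kappa'^{-1}=h'\kappa h'^{-1}.
$$

So $h^{-1}h'$ commutes with $\kappa$. It is a nonzero power of $g$ and has no fixed point, so $\kappa$ is not a rotation. Hence $\kappa$ and $\kappa'$ are translations, by vectors $\mathbf v$ and $\mathbf v'$ whose directions are known.

By Lemma 6.2, at least one of $h$ and $h'$ is an odd power of $g$. Its linear part is the unique linear reflection taking $\mathbf v$ to $-\mathbf v'$. So the direction of the axis is known.

Now suppose that $h=h'$. By Lemma 6.2, $m=1$, $F'=F_3$, and the exponents of $F_1,F_2,F_3$ are $\pm(1,2,1)$. Consequently $\gamma=h\,z[q,q']$. By periodicity, $hz(u)=z_{R+L}(p+q+L-u)$ throughout $[p,e]$. Since $q'-q\le2\delta$, the cut is covered by the known path $z_{R+L}[p+L-2\delta,\,p+L]$, traced backward.

**Case 3: $q'-q\le2\delta$ and $e<p+L$.** Now $e$ is inside $F_3$ and $e-q'>4\delta$. Reflecting $(q',e)$ in the center of $F_3$ gives the interval $(e',p+L)$, where $e'=q'+p+L-e$. The periodicity breaks at $e$, so it also breaks at $e'$.

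Thus $e'$ is the left end of the run of $(p+L-3\delta,p+L)$. When $\delta=0$, it is the left end of the blank run just to the left of $p+L$. So $e'$ is known, and hence so are $q'$ and the center of $F_3$. ∎

**Lemma 6.4.** *Every glide cut is located.*

*Proof.* We first specialize Lemma 4.2 to a fold of the partition. Here $f(I)=I$, so $R=R'$ by Lemma 4.1. This run is finite, since otherwise a nonzero power of $g$ would be a symmetry of $P$. So either the center of the fold is known, or its maximal extension is a proper prefix or proper suffix of a known finite run. In the latter case Lemma 6.3 applies.

**First scale.** Some fold $F_1$ has length at least $L/3$ and center in $[0,L)$. Apply the observation above with $\lambda=L/3$ and $D=[-L,2L]$, followed by Lemma 6.3. Up to reversing the line, the only case left is the following.

We have $r>0$ and consecutive maximal folds $F_1=[p,q]$, $F_2=[q,q']$, and $F_3=[q',p+L]$. A known run $R=(p,e)$ with period $\delta$ satisfies

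$$
q+6\delta<e<q'. \tag{6.1}
$$

**Second scale.** Put $Z=p+L-e$, which is known and positive. Reflect $(q,e)$ in the center of $F_2$. The image ends at $q'$, has length $e-q$, and lies in a run of period $\delta$ whose left end is $q+q'-e>p$. This run differs from $R$. By Lemma 4.1,

$$
Z>q'-e\ge(e-q)-2\delta\ge\tfrac23(e-q).
$$

So $F_2$ and $F_3$ lie in $D=[e-2Z,e+Z]$, and one of them has length at least $\lambda=Z/2$.

Apply the observation to that fold. We are done if its center is known. We are also done if $q$ or $q'$ is an end of a known run, since then the center of $F_1$ or $F_3$ is known. What remains is that $F_3$ is a proper suffix of a known run $R_2=(e_2,p+L)$, with period $\delta_2$. By Lemma 6.3, with left and right exchanged, either the cut is located or

$$
q<e_2<q'-6\delta_2. \tag{6.2}
$$

**Both ends of $F_2$ inside runs.** Conditions (6.1) and (6.2) are mirror images of each other, so assume $\delta\le\delta_2$. Reflect $(e_2,q')$ in the center of $F_2$. The image starts at $q$, is longer than $6\delta_2$, and lies in a run $R_3$ of period $\delta_2$.

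The point $q'$ is inside $R_2$. If $q$ were inside $R_3$, then $F_2$ would not be maximal. So $q$ is the left end of $R_3$, and therefore $R_3\ne R$. Lemma 4.1 now gives $e-q\le\delta+\delta_2\le2\delta_2$. Hence $\delta_2>0$, and $R_3$ is the run of the known interval $(e,e+3\delta_2)$. Thus $q$ is known, and so is the center of $F_1$. ∎

### 6.3 The glide reflection

**Lemma 6.5.** *If the direction of the axis is known, then $g$, $B$, and $U$ are known.*

*Proof.* There are two ways to orient the direction. The extreme points lie on two lines, *top* and *bottom*. Both lines meet $P$, because $g$ exchanges them. So they are the supporting lines of $P$ in the known direction, and the axis lies midway between them. We next find $\tau$.

Suppose that the leftmost point $v$ of $P$ on one of the lines lies in $T'$. Let $v'$ be the leftmost point on the other line. Considering $g^{-1}v$ gives $x(v')\le x(v)-\tau$. If $v'$ lay in $T'$, the same inequality would hold with $v$ and $v'$ exchanged, which is impossible. So $v'\in T$, and considering $gv'$ gives $x(v)\le x(v')+\tau$. Thus $\tau=x(v)-x(v')$. A symmetric argument applies if the rightmost point on one of the lines lies in $T$.

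Otherwise both leftmost points lie only in $T$, and both rightmost points lie only in $T'$. Along $\partial P$, in one direction, the top points occur from left to right and then the bottom points from right to left. Each of these two stretches contains an end of $\gamma$, and hence exactly one. So the top points of $T$ precede those of $T'$, with at most one point in common.

Let $x_1$ and $x_2$ be the least and greatest abscissas of bottom points. The last top point of $T$ has abscissa $x_2-\tau$, and the first top point of $T'$ has abscissa $x_1+\tau$. No top point lies strictly between them. Therefore $x_1+\tau$ is the least abscissa of a top point that is at least $(x_1+x_2)/2$. This determines $\tau$.

Now $g$ and $w$ are known. By Lemma 6.1(4), $B$ is found by scanning the boundary from $w$ and $gw$ in opposite directions. Finally, $U$ is one of the two boundary arcs of length $L-|B|$ adjacent to $B$. ∎

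### 6.4 Algorithm

The pair $(g,U)$ determines $\Gamma$, but the cut may contain too many copies of $U$ to trace. The next lemma lets us test it without doing so.

Let $\Gamma$ be a unit-speed polygonal curve with $\Gamma(u+d)=g\Gamma(u)$ that does not lie on the axis. Let $\eta$ be the maximum of $|y|$ on $\Gamma$, and let $S$ be the strip $|y|\le\eta$. Choose $u_0\in(0,d]$ with $\Gamma(u_0)\in\partial S$, and put

$$
\pi_j=\Gamma(u_0+jd),\qquad C_j=\Gamma[u_0+jd,\,u_0+(j+1)d]=g^jC_0 .
$$

Each $C_j$ joins the two lines of $\partial S$.

**Lemma 6.6.** *Suppose that $\Gamma[0,5d]$ is simple.*

1. *The whole curve $\Gamma$ is simple.*
2. *Given an integer $N\ge0$ and a point $\xi\in\partial S$, one floor operation yields at most nine indices in $[0,N]$ with the following property. A connected set $Q\subseteq S$ that contains $\xi$ and meets $C_0\cup\dots\cup C_N$ meets $C_i$ for one of these indices $i$.*

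*Proof.* For arcs in $S$ that join its two boundary lines, write $C\prec C'$ if they are disjoint and, on each line, all points of $C$ are to the left of all points of $C'$. By the Jordan curve theorem, disjoint arcs of this kind are comparable. Also, if $C\prec C'\prec C''$, then $C'$ separates $C$ from $C''$ in $S$. So $\prec$ is transitive.

The arcs $C_0,\dots,C_3$ lie in $\Gamma[0,5d]$. So $C_0$ is disjoint from $C_2$ and $C_3$, and it meets $C_1$ only at $\pi_1$. Comparing $\pi_0$ with $\pi_2$ and $\pi_4$ gives $C_0\prec C_2$ and $C_0\prec C_3$. The map $g$ preserves $\prec$, and every integer greater than $1$ is a sum of twos and threes. Hence $C_i\prec C_j$ whenever $j\ge i+2$. This proves (1).

For (2), find $j$ such that $\pi_j$ is on the same line as $\xi$ and $x(\pi_j)\le x(\xi)<x(\pi_{j+2})$. On that line, $\xi$ is to the right of $C_i$ for $i\le j-2$, and to the left of $C_i$ for $i\ge j+3$. Let $j^*$ be the integer in $[0,N]$ nearest to $j$, and take the indices in $[0,N]$ within distance $4$ of $j^*$.

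If $0\le i\le j^*-5$, then $j^*\le j$, and $C_{j^*-2}$ separates $\xi$ from $C_i$. If $j^*+5\le i\le N$, then $j^*\ge j$, and $C_{j^*+3}$ separates them. In either case, a set $Q$ that meets $C_i$ also meets the separating arc. ∎

**Lemma 6.7.** *Let $(g,B,U)$ be a candidate from Lemma 6.5. There is an $O(n\log n)$-time test that returns only congruent cuts, and that returns one whenever the candidate arises from a glide cut. If that cut has at most $K$ edges, then $O(n\log(n+K))$ time suffices without the floor function.*

*Proof.* Check that $g$ maps the start of $U$ to its end, and define $\Gamma$ from $U$. If $U$ lies on the axis, the cut can only be a segment of the axis, and Lemma 5.3 applies. Otherwise apply Lemma 5.3 to $\Gamma[d,5d]$. This handles the case $\ell\le4d$.

If $\ell>4d$, then $\Gamma[0,5d]$ is part of $\partial T$ and must be simple. Test this. If it passes, $\Gamma$ is simple by Lemma 6.6. Let $t$ be the end of $B$ other than $\Gamma(0)$, and perform the following steps.

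1. **Find the end of the cut.** Find the unique $u^*$ with $\Gamma(u^*)=t$, and reject unless it exists and exceeds $5d$. Every point of $\Gamma$ is a translate of a point of $\Gamma[0,2d]$ by a multiple of $(2\tau,0)$. So one floor operation per edge of $\Gamma[0,2d]$ suffices.
2. **Check the boundary.** Check that $\Gamma[u^*,u^*+d]$ is the part of $\partial P$ left over by $B$, $U$, and $gB$. Check also that $\Gamma$ enters the interior of $P$ at $\Gamma(d)$.
3. **Check for collisions.** Check that $B$ meets $\Gamma[0,u^*]$ only at the two ends.

A candidate arising from a cut with $\ell>4d$ passes these steps, by Lemma 6.1. Conversely, suppose a candidate passes. The interior of the arc $\Gamma[d,u^*]$ avoids $U$ and $\Gamma[u^*,u^*+d]$, because $\Gamma$ is simple. It avoids $B$ by step 3, and it avoids $gB$ by applying $g$ to step 3. So $\Gamma[d,u^*]$ is a cut. Its pieces are bounded by $B\cup\Gamma[0,u^*]$ and by the image of this curve under $g$, so they are congruent. We return the description $(g,U,u^*)$.

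It remains to implement step 3. Let $N$ be the largest integer with $u_0+(N+1)d<u^*$. Outside $C_0\cup\dots\cup C_N$, the arc $\Gamma[0,u^*]$ consists of two parts with $O(n)$ edges each. Test each part against $B$ with a simplicity test.

The components of $B\cap S$ have $O(n)$ edges in total. Each contains a point of $\partial S$, because $B$ is connected and contains $w$, where $|y(w)|\ge\eta$. By Lemma 6.6, each component has to be tested against at most nine arcs $C_i$. To test an edge against $C_i$, apply $g^{-i}$ and perform one ray-shooting query against $C_0$. The total time is $O(n\log n)$.

Finally, the arcs $C_1,\dots,C_N$ lie in the cut and cross $S$ alternately upward and downward. So the cut has at least $N$ edges. If it has at most $K$, only integers in a range of size $O(K)$ matter in step 1 and in Lemma 6.6. Each floor operation can then be replaced by a binary search in $O(\log(K+1))$ time. ∎

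**Theorem 6.8.** *The polygon $P$ has $O(1)$ glide cuts. If it has one, a congruent cut can be found in $O(n\log n)$ time. If it has one with at most $K$ edges, $O(n\log(n+K))$ time suffices without the floor function.*

*Proof.* By Lemmas 6.4 and 6.5, each glide cut is covered either by one of $O(1)$ known paths or by the curve $\Gamma[d,\infty)$ of one of $O(1)$ known triples $(g,B,U)$. Each of these covers at most one cut. Test them using Lemmas 5.3 and 6.7. ∎

## 7 Lower Bound

### 7.1 The polygons

Fix $k\ge3$. Let $M=2k+2$ and $g(x,y)=(x+1,-y)$. Define a piecewise linear function $\varphi$ on $[0,1]$ with breakpoints $i/(2k)$ as follows. Its value is $0$ at both ends, $2$ for odd $i$, and $1$ for the remaining even $i$. Extend it by $\varphi(x+1)=-\varphi(x)$. Let $U$ be the graph of $\varphi$ over $[0,1]$, and let $U'=U+(M,0)$.

Let $B$ be the path through $(0,0)$, $(0,3)$, $(M,3)$, and $(M,0)$, modified in two ways.

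- **Cap.** Over $[0,1]$, replace the top side by a convex cap above it, with 14 new vertices and a unique highest vertex.
- **Notches.** For $i=1,\dots,k$, cut a triangular notch into the top side. Its apex is $(2i+\xi_i,3/2)$, and its base has length $1/(2k)$ and is centered above the apex. The parameters $\xi_i$ range over $[\frac1{2k},1-\frac1{2k}]$.

Let $P(\xi)$ be the polygon bounded by $B$, $U$, $gB$, and $U'$. It is simple for every $\xi$, it has $n=10k+O(1)$ vertices, and its angles do not depend on $\xi$. Choose the cap generically, so that the value of $|\mu|$ at each of its 14 vertices recurs only at the image of that vertex under $g$.

**Lemma 7.1.** *The only possible congruent cut of $P(\xi)$ is the graph of $\varphi$ over $[1,M]$.*

*Proof.* Consider a congruent cut with isometry $g_0$. At most six points divide the boundary into arcs, each of which is mapped onto another by a power of $g_0$. This is clear for symmetric cuts, and follows from Lemmas 5.1 and 6.2 for the other kinds.

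The 14 cap vertices span seven disjoint edges, and one of these contains none of the six points. A power $h$ of $g_0$ maps a boundary neighborhood of this edge onto a boundary neighborhood of another edge, preserving $|\mu|$. By the choice of the cap, $h$ agrees with $g$ on this neighborhood. The neighborhood is not collinear, so $h=g$.

Hence $g_0$ is a glide reflection with the same axis as $g$. Exchanging the pieces if necessary, assume that it moves points to the right. The only extreme points are the highest cap vertex $w$ and its image $gw$. So $g_0w=gw$, and $g_0=g$.

The arc described in Lemma 6.1(4) is our $B$. So the curve $\Gamma$ starts either at $(0,0)$ along $U$ or at $(M,0)$ along $U'$. In the second case the cut would start along $gU'$, which leaves the polygon. In the first case $\Gamma$ is the graph of $\varphi$, and the cut runs from $(1,0)$ to $(M,0)$. ∎

### 7.2 Counting components

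We use the theorem of Ben-Or [2]: an algebraic computation tree, with square roots allowed, that decides membership in a subset of $\mathbb R^k$ with $A$ connected components has depth $\Omega(\log A-k)$.

*Proof of Theorem 3.2.* The graph in Lemma 7.1 has at most $2kM\le n^2$ edges, so every $P(\xi)$ is $n^2$-bounded. The graph is a congruent cut exactly when it avoids the notches of $B$, since it then avoids those of $gB$ as well.

Suppose every $\xi_i$ lies in $\{1/k,\dots,(k-1)/k\}$. At horizontal distance $v\le1/(4k)$ from an apex, the graph has height $1+2kv$ and the notch boundary has height $3/2+6kv$. So $P(\xi)$ has a congruent cut.

Suppose instead that some $\xi_i$ is an odd multiple of $1/(2k)$. The apex of that notch is then below the graph and its base is above. So $P(\xi)$ has no congruent cut.

Thus the set of parameters $\xi$ with a positive answer has at least $(k-1)^k$ components. Checking the range of $\xi$ and constructing $P(\xi)$ take $O(k)$ operations. Ben-Or's theorem gives depth $\Omega(k\log k)=\Omega(n\log n)$. ∎

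The same polygons show why Theorem 3.1 needs either the floor function or a bound $K$. Fix $k$, omit the notches, and let $M\ge4$ be real. The proof of Lemma 7.1 still shows that a congruent cut must follow the graph of $\varphi$ from $(1,0)$ to $(M,0)$. Such a cut exists when $M$ is an even integer. None exists when $M-\frac12$ is an integer, because then $\varphi(M)\ne0$. So for a fixed $n$, the set of values of $M$ with a positive answer has infinitely many components. No finite algebraic computation tree decides such a set.

## 8 Conclusion

Deciding whether a simple polygon can be cut into two congruent simple polygons takes $O(n\log n)$ time. For cuts with polynomially many edges, this is optimal in the algebraic model. The lower bound comes from verifying a single periodic cut, since all candidates can be listed in linear time.

Our maximality arguments use the fact that a cut meets the boundary only at its ends. The algorithms of [4, 5] allow more general pieces.

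**Open Problem 8.1.** Can the $O(n\log n)$ bound be extended to pieces that are not simple polygons?

With three or more pieces, several isometries interact, and the boundary is no longer matched by the powers of one of them.

**Open Problem 8.2.** For fixed $k\ge3$, can it be decided in polynomial time whether a simple polygon has a partition into $k$ congruent simple polygons?
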